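\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathscr{#1}}
\newcommand{\mso}{\ensuremath{\mathrm{MSO}}}
\newcommand{\hucw}{\ensuremath{\mathsf{HUCW}}}
\newcommand{\cw}{\operatorname{cwd}}
\newcommand{\age}{\operatorname{Age}}
\newcommand{\arr}{\mathcal{P}}
\newcommand{\down}{{\downarrow}}
\newcommand{\pr}[1]{\mathsf{#1}}

\begin{document}

\title{\textbf{A Short Proof of MSO Undecidability for Grid-Like Classes of Unbounded Clique-Width}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dawar and Sankaran reduced the strong form of Seese's conjecture to two cases: minimal hereditary classes of unbounded clique-width, and antichains of unbounded clique-width. They also interpreted grids, in monadic second-order logic (MSO), in every minimal class then known. We give short elementary proofs of both results. A single interpretation, built from five one-line predicates, produces every finite graph from each of their classes, and from each class of unbounded clique-width in the framework of Brignall and Cocks.
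\end{abstract}

\section{Introduction}\label{sec:intro}

Monadic second-order logic ($\mso$) can describe a run of a Turing machine on a grid. A class of graphs in which $\mso$ interprets arbitrarily large grids therefore has an undecidable $\mso$ theory. Seese's conjecture~\cite{Seese}, in its usual form for finite graphs, predicts undecidability for all classes of unbounded clique-width. The \emph{strong Seese conjecture} predicts that all these classes interpret grids.

An interpretation can pass to an induced subgraph, so it is enough to study hereditary classes. Those that are minimal among hereditary classes of unbounded clique-width are the natural test cases. Examples are the bipartite permutation graphs and the unit interval graphs~\cite{Lozin}, the bichain graphs and the split permutation graphs~\cite{ABLS}, the power graphs~\cite{LRZ,DS}, and uncountably many of the classes $\cl{S}_\alpha$ defined by infinite words $\alpha$ over $\{0,1,2,3\}$~\cite{CFKLZ,BC22}. The main result of Dawar and Sankaran~\cite{DS} has two parts.
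\begin{enumerate}[(A)]
\item The strong Seese conjecture is equivalent to its restriction to minimal hereditary classes of unbounded clique-width and antichains of unbounded clique-width \cite[Thm.~3.2]{DS}.
\item The five classes named above interpret grids, and so does $\cl{S}_\alpha$ whenever $\alpha$ has infinitely many non-zero letters \cite[Thms.~4.1, 4.2 and~5.4]{DS}.
\end{enumerate}
Their proof of~(A) builds a transfinite descending sequence of classes and extracts an antichain from a cofinal subsequence. Most of their work goes into~(B). For $\cl{S}_\alpha$ they define a subdivided triangular grid by some twenty formulas, with cases according to pairs of consecutive letters of $\alpha$. Further interpretations deal with bichain graphs, split permutation graphs and power graphs. For unit interval graphs they invoke Courcelle's theorem on interval graphs~\cite{Courcelle}.

We give simpler proofs of both parts. In Section~\ref{sec:antichains} we obtain~(A) from one ordinary induction. In Sections~\ref{sec:grid} and~\ref{sec:power} we obtain~(B) from one interpretation, the same for all the classes. It rests on two observations about graphs whose vertices are laid out in rows and columns. First, after a definable complementation, the edges between any two consecutive columns form a partial order on the rows, and one formula picks out the diagonal of every partial order. This defines the rows without a case analysis. Second, the vertical edges of a grid need not be defined at all: we can write the incidence matrix of any graph into a set parameter and read it back along the rows. For each class it then remains to check that two rows exhibit infinitely many different neighbourhoods.

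Gajarsk\'y, Pilipczuk and Toru\'nczyk~\cite{GPT} indicate another proof of~(B) for the five named classes. It passes by first-order transductions to sparse classes of unbounded clique-width. Such an argument needs a lower bound on clique-width as input, and a grid theorem to turn that bound into grids. Our proof uses neither, and the lower bounds follow from it.

Several ingredients are borrowed. Marking boundary rows, comparing neighbourhoods in the bottom row, and following horizontal edges by transitive closure all come from~\cite{DS}. The arrays we work with, and the count of neighbourhoods between two rows, are due to Brignall and Cocks~\cite{BC23}. They showed, using Ramsey theory, that this count decides whether clique-width is bounded. Undoing complementations by means of representative vertices is a standard device; see \cite{DMT24} and especially M\"ahlmann's treatment of flipped paths~\cite{Mahlmann}. The formula that finds the diagonal is the definition of a \emph{disimplicial arc}~\cite{ES}, the directed form of the bisimplicial edges of Golumbic and Goss~\cite{GG}. Coding a graph by its incidence matrix is folklore.

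\section{Preliminaries}\label{sec:prelims}

We write $[n]$ for $\{1,\ldots,n\}$. Graphs are simple and undirected. Classes consist of finite graphs and are closed under isomorphism. An \emph{embedding} is an isomorphism onto an induced subgraph. For a class $\cl{C}$, let $\cl{C}\down$ be the class of graphs that embed in a member of $\cl{C}$, and call $\cl{C}$ \emph{hereditary} if $\cl{C}=\cl{C}\down$. For an infinite graph $\arr$, let $\age(\arr)$ be the class of finite graphs that embed in $\arr$. An \emph{antichain} is a set of graphs none of which embeds in another.

The \emph{clique-width} $\cw(G)$ is the least number of labels with which $G$ can be built from labelled single vertices by three operations: disjoint union, changing one label into another, and joining all vertices of one label to all vertices of another. If $H$ embeds in $G$, then $\cw(H)\le\cw(G)$. As in~\cite{DS}, an \emph{$\hucw$ class} is a hereditary class of unbounded clique-width. It is \emph{minimal} if none of its proper subclasses is $\hucw$.

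Formulas of $\mso$ use the edge relation $E$ and quantify over vertices and sets of vertices. We write $\oplus$ for exclusive or. An \emph{interpretation} $\Psi$ is a pair of $\mso$ formulas $\Psi_V(x)$ and $\Psi_E(x,y)$, which may have free set variables called \emph{parameters}. Given a graph $G$ and values for the parameters, the two formulas define the vertices and the edges of a new graph. The class of all graphs so obtained from members of $\cl{C}$ is $\Psi(\cl{C})$. A class $\cl{C}$ \emph{interprets grids} if some $\Psi(\cl{C})$ contains arbitrarily large square grids. In that case $\cl{C}$ has an undecidable $\mso$ theory and unbounded clique-width \cite[Thms.~5.6 and~7.54, Cor.~7.38]{CE}.

\section{Minimal Classes and Antichains}\label{sec:antichains}

We begin with part~(A).

\begin{theorem}[\cite{DS}]\label{thm:reduction}
The following are equivalent.
\begin{enumerate}[nosep]
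\item All classes of unbounded clique-width interpret grids.
\item All minimal $\hucw$ classes and all antichains of unbounded clique-width interpret grids.
\end{enumerate}
\end{theorem}

The theorem follows from the next lemma. In its proof we shrink a class repeatedly. Before each step we pass to the subclass generated by the graphs of large clique-width, which forces the step to discard one of those graphs.

\begin{lemma}\label{lem:antichain}
Every $\hucw$ class contains a minimal $\hucw$ class or an antichain of unbounded clique-width.
\end{lemma}

\begin{proof}
Let $\cl{C}_0$ be an $\hucw$ class with no minimal $\hucw$ subclass, and let $k_0=0$. Given an $\hucw$ class $\cl{C}_i\subseteq\cl{C}_0$ and a number $k_i$, put
\[
\cl{A}_i=\{G\in\cl{C}_i\mid \cw(G)>k_i\}.
\]
Then $\cl{A}_i\down$ is an $\hucw$ subclass of $\cl{C}_i$. It is not minimal, so it has a proper $\hucw$ subclass $\cl{C}_{i+1}$. Being proper and hereditary, $\cl{C}_{i+1}$ omits some $G_i\in\cl{A}_i$. Put $k_{i+1}=\cw(G_i)$ and continue.

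The clique-widths of $G_0,G_1,\ldots$ increase strictly. So they are unbounded, and $G_j$ does not embed in $G_i$ when $i<j$. Nor does $G_i$ embed in $G_j$, since the hereditary class $\cl{C}_{i+1}$ contains $G_j$ and omits $G_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Statement~(2) is a special case of~(1). Assume~(2), and let $\cl{C}$ have unbounded clique-width. By Lemma~\ref{lem:antichain}, some subclass of $\cl{C}\down$ interprets grids. Relativizing the interpretation to a new parameter, which selects an induced subgraph, shows that $\cl{C}$ interprets grids.
\end{proof}

\section{Grid-Like Classes}\label{sec:grid}

We construct the interpretation in Section~\ref{sec:arrays}. In Section~\ref{sec:examples} we apply it to all the classes in~(B) except the power graphs.

\subsection{Interpreting Graphs in Arrays}\label{sec:arrays}

An \emph{array} is an infinite graph $\arr$ with vertices $v_{i,j}$ for $i\ge0$ and $j\ge1$, where $v_{i,j}$ lies in \emph{row} $i$ and \emph{column} $j$. Its edges are specified by a \emph{link} $\rho_j\in\{=,\ne,\le,\ge,<,>\}$ for each $j$, and by a symmetric set of \emph{bonds}, which are pairs $(j,l)$ with $|j-l|\ne1$. The rules are these.
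\begin{enumerate}[(a)]
\item The vertices $v_{i,j}$ and $v_{k,j+1}$ are adjacent exactly when $i\mathrel{\rho_j}k$.
\item For $|j-l|\ne1$, distinct vertices $v_{i,j}$ and $v_{k,l}$ are adjacent exactly when $(j,l)$ is a bond.
\end{enumerate}
In particular, a bond $(j,j)$ makes column $j$ a clique. This is the framework of~\cite{BC23}, with the six links allowed in~\cite{DMT26}.

The \emph{type} of column $j$ is the set $T_j=\{l\mid v_{0,j}\text{ is adjacent to }v_{1,l}\}$. The rules depend on row indices only through their relative order, so
\begin{equation}\label{eq:type}
\text{for } i<k:\qquad v_{i,j}\text{ is adjacent to }v_{k,l}\iff l\in T_j .
\end{equation}

\begin{theorem}\label{thm:array}
There is an interpretation $\Theta$ such that, for every array $\arr$ with infinitely many distinct types, $\Theta(\age(\arr))$ contains all finite graphs.
\end{theorem}

Two of the six links can be removed by sliding columns.

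\begin{lemma}\label{lem:slide}
Let $\arr'$ be obtained from an array $\arr$ by replacing each link $\le$ by $<$ and each link $>$ by $\ge$. Then $\arr'$ has the same types as $\arr$, and $\age(\arr')\subseteq\age(\arr)$.
\end{lemma}

\begin{proof}
Only adjacencies within a row change, so the types are the same. Fix $m$, and for $j\le m$ let $s_j$ be the number of replaced links among $\rho_j,\ldots,\rho_{m-1}$. For $j<m$, the difference $s_j-s_{j+1}$ is $1$ if $\rho_j$ is replaced and $0$ otherwise. Since $i<k$ means $i+1\le k$, and $i\ge k$ means $i+1>k$, the map $v_{i,j}\mapsto v_{i+s_j,j}$ embeds the first $m$ columns of $\arr'$ in $\arr$.
\end{proof}

Now fix an array $\arr$ with infinitely many types and all links in $\{=,\ne,\ge,<\}$. Let $H$ be any graph with vertex set $[n]$. For each edge $e$ of $H$ choose a column $j_e$, so that the chosen columns have pairwise distinct types. Take $m\ge1$ so large that every $j_e$ lies in $[m]$ and the sets $T_{j_e}\cap[m]$ are still pairwise distinct.

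Let $G$ be the subgraph of $\arr$ induced on rows $0,\ldots,n+1$ of columns $1,\ldots,m$. Its vertices in rows $1,\ldots,n$ are called \emph{inner}. We use seven parameters, with the following values in $G$:
\begin{itemize}[nosep]
\item $\pr{top}$ is row $0$ and $\pr{bottom}$ is row $n+1$;
\item $\pr{C}_r$, for $r\in\mathbb{Z}/3\mathbb{Z}$, is the set of inner vertices in columns $j\equiv r\pmod 3$;
\item $\pr{first}$ is the set of inner vertices in column $1$;
\item $\pr{mark}$ is $\{v_{i,j_e}\mid e\in E(H),\ i\in e\}$, the incidence matrix of $H$.
\end{itemize}
We define five auxiliary predicates and determine their meaning in $G$. Throughout, $x=v_{i,j}$ and $y=v_{k,l}$.

\begin{enumerate}
\item $\pr{sametype}(x,y)$: For $x,y$ outside the bottom row, this holds exactly when $T_j\cap[m]=T_l\cap[m]$.
\[
\pr{sametype}(x,y):=\forall z\,\big(\pr{bottom}(z)\to(E(x,z)\leftrightarrow E(y,z))\big)
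\]
The claim is immediate from~\eqref{eq:type}.

\item $\pr{expected}(x,y)$: For inner $x,y$, this holds exactly when $l\in T_j$.
\[
\pr{expected}(x,y):=\exists z\,\big(\pr{top}(z)\wedge\pr{sametype}(x,z)\wedge E(z,y)\big)
\]
If $l\in T_j$, then $z=v_{0,j}$ is a witness by~\eqref{eq:type}. Conversely, any witness $z=v_{0,h}$ gives $l\in T_h\cap[m]=T_j\cap[m]$.

\item $\pr{arc}(x,y)$: Let $\preceq_j$ be equality if $\rho_j\in\{=,\ne\}$, and let it be $\ge$ if $\rho_j\in\{\ge,<\}$. The predicate holds exactly when $x,y$ are inner, $l=j+1$ and $i\preceq_j k$.
\[
\pr{arc}(x,y):=\Big(\bigvee_{r\in\mathbb{Z}/3\mathbb{Z}}\big(\pr{C}_r(x)\wedge\pr{C}_{r+1}(y)\big)\Big)\wedge\big(E(x,y)\oplus\pr{expected}(x,y)\big)
\]
The first conjunct says that $x,y$ are inner and $l\equiv j+1\pmod3$. Thus either $|j-l|\ge2$ or $l=j+1$. If $|j-l|\ge2$, then $E(x,y)$ and $\pr{expected}(x,y)$ both say that $(j,l)$ is a bond, and the second conjunct fails. If $l=j+1$, then $\pr{expected}(x,y)$ says that $0\mathrel{\rho_j}1$. So the second conjunct keeps the links $=$ and $\ge$ and complements the links $\ne$ and $<$. The result is $\preceq_j$.

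\item $\pr{next}(x,y)$: This holds exactly when $x,y$ are inner, $l=j+1$ and $i=k$.
\[
\pr{next}(x,y):=\pr{arc}(x,y)\wedge\forall x'\,\forall y'\,\big((\pr{arc}(x',y)\wedge\pr{arc}(x,y'))\to\pr{arc}(x',y')\big)
\]
We need only that $\preceq_j$ is a partial order. For inner $x,y$ with $l=j+1$, the formula says that $i\preceq_j k$ and that, for all $a,b\in[n]$,
\[
a\preceq_j k\ \text{ and }\ i\preceq_j b\quad\text{imply}\quad a\preceq_j b .
\]
If $i=k$, this holds by reflexivity and transitivity. Conversely, taking $a=k$ and $b=i$ gives $k\preceq_j i$, so $i=k$ by antisymmetry.

\item $\pr{row}(x,y)$: For $x$ in $\pr{first}$, this holds exactly when $i=k$.
\[
\pr{row}(x,y):=\forall X\,\Big(\big(X(x)\wedge\forall u\,\forall w\,((X(u)\wedge\pr{next}(u,w))\to X(w))\big)\to X(y)\Big)
\]
Indeed, the formula defines the reflexive and transitive closure of $\pr{next}$.
\end{enumerate}

The interpretation $\Theta$ is the following pair. It does not depend on $\arr$ or $H$, and $\Theta_E$ is symmetric and irreflexive for all values of the parameters.
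\[
\begin{array}{lll}
\Theta_V(x)&:=&\pr{first}(x)\\[3pt]
\Theta_E(x,y)&:=&\pr{first}(x)\wedge\pr{first}(y)\wedge x\ne y\ \wedge\\
&&\exists u\,\exists w\,\big(\pr{row}(x,u)\wedge\pr{row}(y,w)\ \wedge\\
&&\qquad\quad\ \pr{mark}(u)\wedge\pr{mark}(w)\wedge\pr{sametype}(u,w)\big)
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{thm:array}]
By Lemma~\ref{lem:slide} we may assume that all links lie in $\{=,\ne,\ge,<\}$. Given $H$, take $G\in\age(\arr)$ and the parameters as above. By the choice of $m$, two marked vertices satisfy $\pr{sametype}$ exactly when they lie in the same column $j_e$. So for distinct $i,k\in[n]$, the formula $\Theta_E(v_{i,1},v_{k,1})$ says that some column $j_e$ is marked in rows $i$ and $k$, that is, $\{i,k\}\in E(H)$. Hence $i\mapsto v_{i,1}$ is an isomorphism from $H$ to the graph defined by $\Theta$.
\end{proof}

\begin{remark}\label{rem:converse}
The hypothesis on types is necessary, by the easy half of the criterion in~\cite{BC23}. If $\arr$ has only $t$ types, build any rectangle of $\arr$ row by row, from left to right. Give the two newest vertices labels of their own, and give every older vertex $v_{i,j}$ the label $T_j$. The newest vertex $v_{k,l}$ must be joined to such a $v_{i,j}$ exactly when $l\in T_j$. This follows from~\eqref{eq:type} if $i<k$, and from rule~(b) if $i=k$, because then $j\le l-2$. So $\age(\arr)$ has clique-width at most $t+2$. Consequently $\Theta$ produces all finite graphs from \emph{every} class $\age(\arr)$ of unbounded clique-width.
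\end{remark}

\subsection{Finding the Arrays}\label{sec:examples}

No further formulas are needed. It remains to find a suitable array for each class.

\begin{theorem}\label{thm:classes}
For each of the following classes $\cl{C}$, the class $\Theta(\cl{C})$ contains all finite graphs, and in particular all square grids:
\begin{enumerate}[nosep]
\item $\cl{S}_\alpha$, for any $\alpha\in\{0,1,2,3\}^\omega$ with infinitely many non-zero letters;
\item unit interval graphs;
\item bipartite permutation graphs;
\item bichain graphs;
\item split permutation graphs.
\end{enumerate}
\end{theorem}

The arrays below are the usual ones for these classes \cite{Lozin,ABLS,BC22,BC23}, up to inessential changes. We need only that their finite induced subgraphs lie in the classes, and we verify this as we go.

\medskip\noindent\textbf{Word-defined classes.}
For $\alpha=\alpha_1\alpha_2\cdots$, the class $\cl{S}_\alpha$ is by definition $\age(\arr_\alpha)$. Here $\arr_\alpha$ has no bonds, and $\rho_j$ is $=$, $\ne$, $\le$ or $\ge$ according as $\alpha_j$ is $0$, $1$, $2$ or $3$. Each type is finite, since $T_j\subseteq\{j-1,j+1\}$. If $\alpha_j\in\{1,2\}$ then $j+1\in T_j$, and if $\alpha_j=3$ then $j\in T_{j+1}$. When $\alpha$ has infinitely many non-zero letters, the union of the types is therefore infinite, and there are infinitely many types.

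\medskip\noindent\textbf{Unit interval graphs.}
These are the intersection graphs of closed real intervals of length~$1$. Take all links to be $\ge$, and take the pairs $(j,j)$ as bonds. Then $T_j=\{j-1,j\}$ for $j\ge2$, so there are infinitely many types. On rows $0,\ldots,N-1$ put $p(v_{i,j})=j+i/N$. Distinct vertices $x,y$ in these rows are adjacent exactly when $|p(x)-p(y)|\le1$. Thus the intervals $[p(x),p(x)+1]$ represent every finite induced subgraph within these rows.

\medskip\noindent\textbf{Bipartite permutation graphs.}
A permutation graph is the intersection graph of segments, with distinct endpoints, that join two parallel lines. Remove the bonds from the previous array. The result is $\arr_\alpha$ for $\alpha=3^\omega$, which is bipartite and has infinitely many types. Keep $N$ and $p$, and let $c=1+1/(2N)$. Represent a vertex $x$ in an odd column by the segment from $p(x)+c$ on the upper line to $p(x)$ on the lower line. For an even column, use the segment from $p(x)$ to $p(x)+c$. Segments of the same kind are parallel. Segments of different kinds cross exactly when $|p(x)-p(y)|<c$, that is, when $|p(x)-p(y)|\le1$. These are precisely the adjacencies of the array.

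\medskip\noindent\textbf{Bichain graphs.}
A \emph{chain} is a set of vertices whose neighbourhoods are linearly ordered by inclusion. A bichain graph is a bipartite graph in which each side can be partitioned into at most two chains. Let $\rho_j$ be $\le$ for odd $j$ and $\ge$ for even $j$, and bond each even $j$ to all odd $l\ge j+3$. The neighbours of $v_{i,j}$ are then
\begin{itemize}[nosep]
\item for even $j$, the $v_{k,j\pm1}$ with $k\le i$, and all vertices in odd columns $l\ge j+3$;
\item for odd $j$, the $v_{k,j\pm1}$ with $k\ge i$, and all vertices in even columns $l\le j-3$.
\end{itemize}
Neighbourhoods within one column are nested. For even $j$, the neighbourhood of $v_{i,j}$ contains that of every vertex in columns $j+4,j+8,\ldots$; for odd $j$, it contains that of every vertex in columns $j-4,j-8,\ldots$. So the columns in each residue class modulo $4$ form a chain, and all finite induced subgraphs are bichain graphs. For odd $j$ we have $T_j=\{2,4,\ldots,j+1\}$, so there are infinitely many types.

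\medskip\noindent\textbf{Split permutation graphs.}
These are the permutation graphs whose vertices can be partitioned into a clique and an independent set. We use the standard characterization \cite[Prop.~2.3]{ABLS}: a graph with such a partition is a permutation graph exactly when removing the edges inside the clique leaves a bichain graph. In the previous array, add the bonds $(j,l)$ for all even $j$ and $l$. The even columns become one clique, so all finite induced subgraphs are split permutation graphs. The types of the odd columns do not change.

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Each listed class contains $\age(\arr)$ for an array $\arr$ with infinitely many types. Apply Theorem~\ref{thm:array}.
\end{proof}

\section{Power Graphs}\label{sec:power}

Let $\nu(a)$ be the exponent of $2$ in the positive integer $a$. The graph $D_n$ has vertex set $[n]$, and distinct $a,b$ are adjacent when $|a-b|=1$ or $\nu(a)=\nu(b)$. The \emph{power graphs}~\cite{LRZ} are the graphs that embed in some $D_n$. They receive a separate construction in~\cite{DS}, and they are absent from the table of examples in~\cite{BC23}. However, cutting the path $1,2,3,\ldots$ into blocks whose length is a power of $2$ reveals an array.

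\begin{theorem}\label{thm:power}
The image of the class of power graphs under $\Theta$ contains all finite graphs, and in particular all square grids.
\end{theorem}

\begin{proof}
Let $\arr$ be the array whose links are all equality and whose bonds are the pairs $(j,l)$ with $\nu(j)=\nu(l)$; such $j$ and $l$ are never consecutive. Then $T_j=\{l\mid\nu(l)=\nu(j)\}$, so $T_1,T_2,T_4,\ldots$ are distinct.

On the first $m$ columns put $f(v_{i,j})=2^mi+j$. Since $1\le j\le m<2^m$, the map $f$ is injective and $\nu(f(v_{i,j}))=\nu(j)$. Vertices in different rows have images at distance at least $2^m-m+1\ge2$. So two images are consecutive integers exactly when the vertices lie in the same row and in consecutive columns. Hence $f$ embeds any finite part of these columns in a large enough $D_n$. Thus $\age(\arr)$ consists of power graphs, and Theorem~\ref{thm:array} applies.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

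Theorem~\ref{thm:reduction} is part~(A) of the result of Dawar and Sankaran. Theorems~\ref{thm:classes} and~\ref{thm:power} give part~(B), with all finite graphs in place of grids and with an interpretation that is independent of the class. Undecidability of the $\mso$ theory and unboundedness of clique-width follow for all these classes at once. Their minimality plays no part in the argument.

By Remark~\ref{rem:converse}, the same proof establishes the strong Seese conjecture for all classes of the form $\age(\arr)$ with $\arr$ an array. These include the further minimal classes found in~\cite{BC23}. It also recovers the clique-width criterion of that paper without Ramsey theory. We do not know whether every minimal $\hucw$ class has this form. If so, only the case of antichains would remain in Theorem~\ref{thm:reduction}.

\end{document}
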